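# Homogenization without uniqueness: non-symmetric random operators with first moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $\lambda u-\operatorname{div}(A(x/\varepsilon,\omega)\nabla u)=f$ on $\mathbb R^d$, where $A=a+H$ is a stationary ergodic matrix field with symmetric part $a$ and skew-symmetric part $H$. We assume only that $a$, $a^{-1}$ and $H^*a^{-1}H$ have finite means. Under this assumption solutions need not be unique. We show that the levels at which $A$ is truncated can be chosen as stationary random fields in such a way that the truncated resolvents converge almost surely. The limit defines a conservative Markov semigroup which is a measurable, translation covariant function of the environment. We then prove that every such limit homogenizes almost surely. For $a=I$ this gives homogenization for a square integrable stream matrix, with no assumption on the drift $\operatorname{div}H$. An example shows that deterministic truncation levels cannot be used in general.

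**Keywords:** stochastic homogenization, divergence-free drift, non-sectorial operators, degenerate ellipticity, approximation solutions, hyperfinite equivalence relations

## 1 Introduction

Let $A$ be a stationary ergodic field of $d\times d$ matrices, with positive definite symmetric part $a$ and skew-symmetric part $H$. We are concerned with the equation
$$\lambda u-\operatorname{div}\big(A(x/\varepsilon,\omega)\nabla u\big)=f\quad\text{on }\mathbb R^d,\qquad \lambda>0, \tag{1.1}$$
under the single condition
$$E\big[\,|a|+|a^{-1}|+|H^*a^{-1}H|\,\big]<\infty. \tag{1.2}$$
This condition makes the classical upper and lower bounds for the effective matrix finite, but it does not make (1.1) uniquely solvable. There are therefore two problems. The first is to attach a Markovian solution operator to almost every environment, in a way that commutes with translations. The second is to find the limit of this operator as $\varepsilon\to0$. We solve both.

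For bounded, uniformly elliptic $A$, homogenization is due to Kozlov [11] and to Papanicolaou and Varadhan [16]. For $H=0$ the equation is variational, so the energy provides a canonical solution, and first moments suffice (see [17] and the references there). In the non-symmetric degenerate case, Bella, Fehrman and Otto [3] obtain sublinear correctors and a Liouville theorem under moments of orders $p,q$ with $1/p+1/q\le 2/d$.

The case $a=I$ describes diffusion in the incompressible flow $\operatorname{div}H$, and (1.2) then reads $E|H|^2<\infty$. It was studied by Oelschläger [15], Avellaneda and Majda [2], Fannjiang and Papanicolaou [6], Fannjiang and Komorowski [5] and Fehrman [7]. The lattice analogue was treated by Kozma and Tóth [12]. In these works the drift is a function, with further integrability or regularity. Zhikov [22, 24] showed that some such condition is needed for well-posedness. For $H\in L^2$ weak solutions need not be unique, and different bounded approximations of $H$ can select different solutions. Uniqueness holds, for example, if $\operatorname{div}H\in L^2$. As far as we know, homogenization under $E|H|^2<\infty$ alone, and more generally under (1.2), has remained open.

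The difficulty appears before any rescaling. Truncate $A$ at level $n$. For fixed $\omega$, local compactness gives a subsequence along which the resolvents converge. This subsequence depends on $\omega$, and an arbitrary choice of it destroys the stationarity on which homogenization rests. A weak limit in $\omega$ keeps stationarity, but need not satisfy the resolvent identity. One can enlarge the probability space, as in the theory of metastates [1], but then the solution is no longer determined by the coefficients. Example 5.1 gives a field for which every deterministic sequence of levels fails almost surely.

In this paper the truncation level depends on the position and on the environment. We choose it by successive extractions on an increasing covariant tiling of $\mathbb R^d$. Such tilings have been used to construct other equivariant objects by Weiss [21] and by Slutsky, Sodin and Wennman [18]. Exhaustion by local resolvents is familiar from Stannat's work on non-sectorial operators [19].

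The paper is organized as follows. Section 2 contains the assumptions and two estimates which are uniform in the truncation. In Section 3 we construct truncation levels for which the resolvents converge almost surely (Theorem 3.5), and describe the limiting semigroup (Theorem 3.6).

In Section 4 we prove that every such limit homogenizes (Theorem 4.4). We use the oscillating test functions of Murat and Tartar [14]. Under (1.2) the fluxes are only integrable, so the corrector has to be replaced by a bounded function of it, in the spirit of renormalized solutions [4]. Lemma 4.3 controls the resulting error without any energy identity for the limit. Section 5 contains examples.

We do not claim that the effective matrix is independent of the chosen levels. Our convergence is that of resolvents and semigroups in $L^2$, so it concerns absolutely continuous initial laws. It does not contain the invariance principles from a single starting point which are proved in [5, 7] under stronger assumptions.

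## 2 Preliminaries

Let $(\tau_x)_{x\in\mathbb R^d}$ be a Borel action on a standard Borel space $\Omega$, and let $P$ be a probability measure on $\Omega$. For a function $g$ on $\Omega$ put $g^\omega(x):=g(\tau_x\omega)$. The ball with centre $0$ and radius $r$ is denoted by $B_r$. For a matrix, $|\cdot|$ is the operator norm and $*$ the transpose. Let $A:\Omega\to\mathbb R^{d\times d}$ be Borel, and put $a:=(A+A^*)/2$ and $H:=(A-A^*)/2$. We assume throughout:

**(A1)** $P$ is invariant and ergodic under $(\tau_x)$.

**(A2)** $a$ is positive definite, and $\kappa:=|a^{-1}|+|a+H^*a^{-1}H|\in L^1(P)$.

**Remark 2.1** (i) Condition (A2) is (1.2). It implies no sector condition, not even locally.

(ii) We have $\kappa\ge2$. After removing an invariant null set, $\kappa^\omega\in L^1_{\rm loc}(\mathbb R^d)$ for every $\omega$.

(iii) Write $|\xi|_a^2:=\xi\cdot a\xi$. Since $A^*a^{-1}A=Aa^{-1}A^*=a+H^*a^{-1}H$, we have
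$$|\xi|^2\le\kappa|\xi|_a^2,\qquad |A\xi|^2\le\kappa|\xi|_a^2,\qquad |A^*\xi|^2\le\kappa|\xi|_a^2. \tag{2.1}$$
Replacing $A$ by $A^*$ does not change $\kappa$. Hence every statement below also holds for $A^*$.

### 2.1 Truncated equations

For a Borel function $N:\Omega\to\mathbb N$ define
$$A[N]:=A\ \text{ on }\{\kappa\le N\},\qquad A[N]:=I\ \text{ elsewhere}.$$
This field satisfies (2.1) with its own symmetric part and the same $\kappa$. It is bounded and uniformly elliptic wherever $N$ is bounded.

Let $D$ be a ball or $\mathbb R^d$, and let $F$ be a bounded, uniformly elliptic matrix field on $D$. We denote by $R^D_\lambda[F]f$ the solution $u\in H^1_0(D)$ of $\lambda u-\operatorname{div}(F\nabla u)=f$ in $D$, extended by zero. We use the following classical facts.

- The operator $\lambda R^D_\lambda[F]$ is a positive contraction on every $L^p$, and it increases with $D$.
- Its adjoint is $\lambda R_\lambda^D[F^*]$.
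- For $f\in L^2$ we have $\lambda\|u\|_2^2+\int\nabla u\cdot F\nabla u=\int fu\le\lambda^{-1}\|f\|_2^2$.
- For $D=\mathbb R^d$ and bounded $f$, the function $R^D_\lambda[F]f$ is the only bounded $H^1_{\rm loc}$ solution. In particular $\lambda R^{\mathbb R^d}_\lambda[F]1=1$.

**Definition 2.2** A *truncation sequence* is a sequence of bounded Borel functions $N_j:\Omega\to\mathbb N$ with $N_j\ge j$. Given one, we write
$$A_j:=A[N_j],\qquad |\xi|_j^2:=\xi\cdot A_j\xi,\qquad R^{j,\omega}_\lambda:=R_\lambda^{\mathbb R^d}[A_j^\omega].$$
The sequence is *admissible* if, for almost every $\omega$ and all $\lambda>0$, the operators $R^{j,\omega}_\lambda$ and their adjoints converge strongly on $L^2(\mathbb R^d)$.

A subsequence of a truncation sequence is again a truncation sequence.

### 2.2 Uniform estimates

**Lemma 2.3** *Let $(N_j)$ be a truncation sequence. Work either on $(\Omega,P)$, or on a ball with $\omega$ fixed. Let $\xi_j$ be vector fields with $\sup_j\int|\xi_j|_j^2<\infty$. Then $\xi_j$, $A_j\xi_j$ and $A_j^*\xi_j$ are uniformly integrable. If $\xi_j\rightharpoonup\xi$ weakly in $L^1$, then*
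$$A_j\xi_j\rightharpoonup A\xi,\quad A_j^*\xi_j\rightharpoonup A^*\xi\quad\text{in }L^1,\qquad \int|\xi|_a^2\le\liminf_j\int|\xi_j|_j^2 .$$

*Proof.* By (2.1), the integral of the modulus of each of the three fields over a set $S$ is at most $C(\int_S\kappa)^{1/2}$. On $\{\kappa\le m\}$ and for $j\ge m$, the matrix $A_j=A$ is bounded and $\xi_j$ is bounded in $L^2$. So the assertions hold on this set. Let $m\to\infty$. $\square$

We shall often combine this with the following consequence of Egorov's theorem on a ball:
$$F_j\rightharpoonup F\text{ in }L^1,\quad \sup_j\|b_j\|_\infty<\infty,\quad b_j\to b\text{ in measure}\quad\Longrightarrow\quad\int b_jF_j\to\int bF. \tag{2.2}$$

Put $w_r^{j,\omega}:=1-\lambda R_\lambda^{B_r}[A_j^\omega]1$. For bounded $f$ and any ball $D\supset B_r$, monotonicity in the domain gives
$$\big|R^{j,\omega}_\lambda f-R^D_\lambda[A_j^\omega]f\big|\le\lambda^{-1}\|f\|_\infty\,w_r^{j,\omega},\qquad \lambda R^{j,\omega}_\lambda1_{B_r^c}\le w_r^{j,\omega}. \tag{2.3}$$

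**Lemma 2.4** *For every truncation sequence and $r\ge8\rho$,*
$$E\int_{B_\rho}(w_r^{j,\omega})^2\,dx\le \frac{C_d\,|B_\rho|\,E\kappa}{\lambda r^2}.$$

*Proof.* Let $s=r/2$ and $w=w_s^{j,\omega}$. Then $0\le w\le1$, and $\lambda w=\operatorname{div}(A_j^\omega\nabla w)$ in $B_s$. Take $\eta\in C_0^\infty(B_s)$ with $\eta=1$ on $B_{s/2}$ and $|\nabla\eta|\le4/s$. Testing with $\eta^2w$ and using (2.1), we get
$$\lambda\int\eta^2w^2+\int\eta^2|\nabla w|_j^2=-2\int\eta w\,A_j^\omega\nabla w\cdot\nabla\eta\le\int\eta^2|\nabla w|_j^2+\int\kappa^\omega|\nabla\eta|^2 .$$
Hence $\lambda E\int_{B_{s/2}}w^2\le16s^{-2}|B_s|E\kappa$.

For $|z|<s/4$ we have $B_s\subset z+B_r$ and $z+B_\rho\subset B_{s/2}$. Thus $w_r^{j,\tau_z\omega}(x)\le w(x+z)$. Square this inequality, integrate over $x\in B_\rho$ and $z\in B_{s/4}$, and use the invariance of $P$. $\square$

## 3 Construction of the semigroup

### 3.1 Choice of the truncation levels

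The next two lemmas are proved in Appendix A. The first does not require the action to be free.

**Lemma 3.1** *There are Borel maps $\pi_k:\Omega\to\Omega$, $k\ge0$, such that for all $\omega$ and $r>0$:*

*(i) $\pi_k\omega$ lies in the orbit of $\omega$, and $\pi_l\circ\pi_k=\pi_l$ for $l\ge k$;*

*(ii) the set $\{\pi_0\tau_x\omega:|x|\le r\}$ is finite;*

*(iii) for all large $k$, $\pi_k\tau_x\omega=\pi_k\omega$ whenever $|x|\le r$.*

Thus the level sets of $x\mapsto\pi_k\tau_x\omega$ form nested tilings of $\mathbb R^d$, and every ball eventually lies in one tile.

**Lemma 3.2** *Let $y_j$ be Borel maps from $\Omega$ to a Polish space, with $\{y_j(\omega)\}_j$ relatively compact for every $\omega$. Then there are Borel integers $\sigma(\omega,1)<\sigma(\omega,2)<\cdots$ such that $y_{\sigma(\omega,j)}(\omega)$ converges for every $\omega$.*

Fix a countable set $\mathcal C$ of bounded, compactly supported functions which is dense in $L^2(\mathbb R^d)$.

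**Proposition 3.3** *There are Borel functions $M_j:\Omega\to\mathbb N$, with $M_j\ge j$ and $M_j\circ\pi_0=M_j$, which have the following property. For every $\omega$ and $r\in\mathbb N$ there is a ball $D\supset B_r$ such that, for all rational $\lambda>0$, the operators $R^D_\lambda[A[M_j]^\omega]$ and their adjoints converge strongly on $L^2(D)$.*

*Proof.* Let $M:\Omega\to\mathbb N$ be Borel with $M\circ\pi_0=M$. By Lemma 3.1(ii), $M^\omega$ is locally bounded. Let $Y(M,\omega)$ be the countable family of all functions
$$R^D_\lambda[A[M]^\omega]f,\qquad R^D_\lambda[(A[M]^\omega)^*]f,$$
where $D$ has rational centre and radius, $\lambda>0$ is rational and $f\in\mathcal C$. We regard $Y(M,\omega)$ as a point of the product of the spaces $L^2(D)$.

The map $\omega\mapsto Y(M,\omega)$ is Borel. Indeed, $\omega\mapsto A[M]^\omega\in L^1(D)$ is Borel, and the solution depends continuously on the coefficients in $L^1(D)$ within each class with fixed ellipticity bounds.

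Each of the above functions $u$ satisfies
$$\|u\|_\infty\le\lambda^{-1}\|f\|_\infty,\qquad \|\nabla u\|_{L^1(D)}\le\lambda^{-1/2}\|f\|_2\Big(\int_D\kappa^\omega\Big)^{1/2}.$$
By Rellich's theorem, for fixed $\omega$ all the points $Y(M,\omega)$ lie in one compact set.

Put $M^0_j:=j$. Suppose that the functions $M_j^{k-1}$ have been defined. Let $\sigma_k$ be given by Lemma 3.2 for the maps $y_j(\omega)=Y(M_j^{k-1},\omega)$, and set
$$M_j^k(\omega):=M^{k-1}_{\sigma_k(\pi_k\omega,\,j)}(\omega).$$
By induction $M_j^k\ge j$ and $M_j^k\circ\pi_0=M_j^k$. Finally put $M_j:=M_j^j$.

Fix $\omega$ and $r$. Choose $k\ge1$ such that $\pi_k\tau_x\omega$ has the same value $s$ for all $|x|\le r+2$, and write $s=\tau_y\omega$. Let $D=z+B_{r+1}$, where $|z|<1$ and $z-y\in\mathbb Q^d$. For $x\in D$ and $l\ge k$ we have $\pi_l\tau_x\omega=\pi_ls$. Hence, for $j>k$,
$$M_j(\tau_x\omega)=M^{k-1}_{\sigma_k(s,i_j)}(\tau_{x-y}s),\qquad x\in D,$$
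where
$$i_j:=\sigma_{k+1}(\pi_{k+1}s,\cdot)\circ\cdots\circ\sigma_j(\pi_js,\cdot)\,(j)\ \ge j .$$
The index $i_j$ does not depend on $x$. Up to translation by $y$, the coefficients on $D$ are therefore those which define $Y(M^{k-1}_{\sigma_k(s,i_j)},s)$ on the rational ball $D-y$. These points converge by the choice of $\sigma_k$. The density of $\mathcal C$ gives strong convergence. $\square$

### 3.2 The resolvent on the whole space

**Lemma 3.4** *Let $(N_j)$ be a truncation sequence. Suppose that almost surely $R^{j,\omega}_\lambda f$ converges in $L^2_{\rm loc}$ for all $f\in\mathcal C$ and rational $\lambda>0$. Then almost surely $R^{j,\omega}_\lambda$ converges strongly on $L^2(\mathbb R^d)$ for all $\lambda>0$. The limit $R^\omega_\lambda$ satisfies*
$$\lambda\int R_\lambda^\omega f=\int f\qquad\text{for all }f\in L^1\cap L^2 .$$

*Proof.* Let $\lambda$ be rational. By density, the local convergence holds for all $f\in L^2$. Take $f=1_{B_\rho}$ with $\rho\in\mathbb N$, and let $\hat w_r^{j,\omega}$ be the function $w_r^{j,\omega}$ for $A^*$. By duality and (2.3),
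$$0\le\int f-\lambda\int_{B_r}R^{j,\omega}_\lambda f\le\int_{B_\rho}\hat w_r^{j,\omega}.$$
Let $j\to\infty$ and then $r\to\infty$. Fatou's lemma and Lemma 2.4 give $\lambda\int R^\omega_\lambda f=\int f$ almost surely. By Scheffé's lemma, $R_\lambda^{j,\omega}1_{B_\rho}$ converges in $L^1(\mathbb R^d)$.

If $|g|\le1_{B_\rho}$, then $|R^{j,\omega}_\lambda g|\le R^{j,\omega}_\lambda1_{B_\rho}$. Hence $R^{j,\omega}_\lambda g$ also converges in $L^1(\mathbb R^d)$. Being uniformly bounded, it converges in $L^2(\mathbb R^d)$. The assertions follow by density and from the estimate $\|R^{j,\omega}_\lambda-R^{j,\omega}_\mu\|\le|\lambda-\mu|/(\lambda\mu)$ on $L^1$ and $L^2$. $\square$

**Theorem 3.5** *Assume (A1) and (A2). Then an admissible truncation sequence exists.*

*Proof.* Let $M_j$ be as in Proposition 3.3. Choose integers $m_j\ge j$ with
$$P\big(\operatorname{ess\,sup}_{B_j}M_j^\omega>m_j\big)\le2^{-j},$$
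and put $N_j:=M_j\wedge m_j$. By the Borel–Cantelli lemma, almost surely $N_j^\omega=M_j^\omega$ a.e. on $B_j$ for all large $j$. So the conclusion of Proposition 3.3 holds almost surely for $(N_j)$.

Fix $f\in\mathcal C$, a rational $\lambda>0$ and integers $r\ge8\rho$. By (2.3) and Proposition 3.3,
$$\|R^{j,\omega}_\lambda f-R^{i,\omega}_\lambda f\|_{L^2(B_\rho)}\le\lambda^{-1}\|f\|_\infty\big(\|w_r^{j,\omega}\|_{L^2(B_\rho)}+\|w_r^{i,\omega}\|_{L^2(B_\rho)}\big)+o(1),$$
where $o(1)\to0$ almost surely as $i,j\to\infty$. Since $r$ is arbitrary, Lemma 2.4 shows that $R^{j,\omega}_\lambda f$ is Cauchy in probability in $L^2(B_\rho)$. The same holds for the adjoints. There are only countably many triples $(f,\lambda,\rho)$, so a subsequence converges almost surely for all of them. By Lemma 3.4 this subsequence is admissible. $\square$

**Theorem 3.6** *Let $(N_j)$ be admissible. There is an invariant Borel set of full measure on which $R^\omega_\lambda:=\lim_jR_\lambda^{j,\omega}$ has the following properties.*

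*(i) It is the resolvent of a $C_0$-semigroup $(T_t^\omega)$ on $L^2(\mathbb R^d)$. The operators $T^\omega_t$ and their adjoints preserve positivity and integrals.*

*(ii) The semigroup depends measurably on $\omega$, and $T_t^{\tau_y\omega}[f(\cdot+y)]=(T_t^\omega f)(\cdot+y)$ for all $y\in\mathbb R^d$.*

*(iii) For $f\in L^2$, the function $u=R^\omega_\lambda f$ belongs to $W^{1,1}_{\rm loc}$ and $A^\omega\nabla u\in L^1_{\rm loc}$. It solves $\lambda u-\operatorname{div}(A^\omega\nabla u)=f$ in the sense of distributions, and*
$$\lambda\|u\|_2^2+\int|\nabla u|_{a^\omega}^2\le\int fu .$$

*Proof.* The set on which the resolvents and their adjoints converge, with limits that preserve integrals, is Borel and invariant. It has full measure by Lemma 3.4.

Let $f\in C_0^\infty(\mathbb R^d)$ and $v=\lambda R^{j,\omega}_\lambda f-f$. By (2.1),
$$\lambda\|v\|_2^2+\int|\nabla v|_j^2=-\int A_j^\omega\nabla f\cdot\nabla v\le\int|\nabla v|_j^2+\frac14\int\kappa^\omega|\nabla f|^2 .$$
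Hence $\lambda R^\omega_\lambda f\to f$ as $\lambda\to\infty$. By the Trotter–Kato theorem, $R^\omega_\lambda$ is the resolvent of a $C_0$-semigroup, which is the strong limit of the truncated semigroups. It is therefore positive and contractive on every $L^p$.

For $0\le f\in L^1\cap L^2$, the function $t\mapsto\int T_t^\omega f$ is nonincreasing and has Laplace transform $\lambda^{-1}\int f$. So it is constant. The same argument applies to the adjoints, and (i) follows. Property (ii) is inherited from the truncated semigroups, and (iii) follows from Lemma 2.3. $\square$

## 4 Homogenization

In this section we fix an arbitrary admissible truncation sequence.

### 4.1 Correctors

Let $\nabla$ also denote the vector of generators of $(\tau_x)$ on $L^2(P)$, and let $\mathcal H^1$ be its domain. For $g\in L^2(P)$ and $e\in\mathbb R^d$, the Lax–Milgram theorem gives $v=\mathbf R^j_\lambda g$ and $\chi=\chi_{j,\lambda}$ in $\mathcal H^1$ such that, for all $\varphi\in\mathcal H^1$,
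$$\lambda E[v\varphi]+E[A_j\nabla v\cdot\nabla\varphi]=E[g\varphi], \tag{4.1}$$
$$\lambda E[\chi\varphi]+E[A_j^*(e+\nabla\chi)\cdot\nabla\varphi]=0. \tag{4.2}$$
The realizations of $v$ and $\chi$ almost surely solve the corresponding equations on $\mathbb R^d$ (see [9, Chapter 7]). If $g$ is bounded, then so is $v$, and $v^\omega=R^{j,\omega}_\lambda g^\omega$.

Put $\Xi_{j,\lambda}:=e+\nabla\chi_{j,\lambda}$. Taking $\varphi=\chi$ in (4.2), and using (2.1) and $E\Xi_{j,\lambda}=e$, we obtain
$$\frac{|e|^2}{E\kappa}\le\lambda E\chi_{j,\lambda}^2+E|\Xi_{j,\lambda}|_j^2=e\cdot E[A_j^*\Xi_{j,\lambda}]\le|e|^2E\kappa. \tag{4.3}$$

**Lemma 4.1** *For every $\lambda>0$, the sequence $\chi_{j,\lambda}$ converges strongly in $L^2(P)$.*

*Proof.* For bounded $g$, split $g^\omega$ into its restrictions to $B_r$ and to $B_r^c$. Admissibility, (2.3) and Lemma 2.4 show that $(\mathbf R^j_\lambda g)^\omega$ is Cauchy in $L^2(\Omega\times B_1)$. By stationarity and density, $\mathbf R^j_\lambda$ converges strongly on $L^2(P)$ to an operator $\mathbf R_\lambda$. The adjoints converge strongly for the same reason.

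Let $g_j\rightharpoonup g$ in $L^2(P)$, and put $v_j=\mathbf R^j_\lambda g_j$. Strong convergence of the adjoints gives $v_j\rightharpoonup v:=\mathbf R_\lambda g$. Moreover, $E|\nabla v_j|_j^2$ is bounded. By Lemma 2.3, $\nabla v_j$ has weak limit points in $L^1(P)$. Integration by parts against bounded functions with bounded gradient identifies each of them as the weak gradient $\nabla v$. Hence $A_j\nabla v_j\rightharpoonup A\nabla v$ in $L^1(P)$.

Testing (4.1) with $\chi_{j,\lambda}$ and (4.2) with $v_j$, we get
$$E[\chi_{j,\lambda}\,g_j]=-e\cdot E[A_j\nabla v_j]\longrightarrow-e\cdot E[A\nabla\mathbf R_\lambda g].$$
The limit depends only on $g$. Constant sequences $g_j=g$ show that $\chi_{j,\lambda}$ converges weakly to some $\chi_\lambda$. The choice $g_j=\chi_{j,\lambda}$ then gives $E\chi_{j,\lambda}^2\to E\chi_\lambda^2$. $\square$

By Lemma 2.3, $\Xi_{j,\lambda}\rightharpoonup\Xi_\lambda:=e+\nabla\chi_\lambda$ and $A_j^*\Xi_{j,\lambda}\rightharpoonup A^*\Xi_\lambda$ in $L^1(P)$. The family $\Xi_\lambda$ is linear in $e$, and it is bounded in the Hilbert space with norm $(E|\cdot|_a^2)^{1/2}$.

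Choose $\lambda_i\to0$ such that $\Xi_{\lambda_i}$ converges weakly in this space, for every $e$, to a limit $\Xi^e$. Define the matrix $\bar A$ by
$$\bar A^*e:=E[A^*\Xi^e]. \tag{4.4}$$
It follows from (2.1) and (4.3) that
$$E\Xi^e=e,\qquad e\cdot\bar Ae\ge|e|^2/E\kappa,\qquad |\bar A|\le E\kappa .$$

**Proposition 4.2** *Let $e\in\mathbb R^d$. For almost every $\omega$ there is $\phi\in W^{1,1}_{\rm loc}(\mathbb R^d)$ with $\nabla\phi=(\Xi^e)^\omega$ and the following property. For every ball $B$ there are $j_n\to\infty$, $\phi_n\in H^1(B)$ and $g_n\in L^2(B)$ such that*
$$\operatorname{div}\big((A^\omega_{j_n})^*\nabla\phi_n\big)=g_n\ \text{ in }B,\qquad \sup_n\int_B|\nabla\phi_n|_{j_n}^2<\infty,$$
*and $\phi_n\to\phi$, $g_n\to0$ in $L^1(B)$.*

*Proof.* By Mazur's lemma there are finite convex combinations $\Xi^{(n)}$ of the fields $\Xi_{\lambda_i}$ with $\lambda_i\le4^{-n}$, such that $E|\Xi^{(n)}-\Xi^e|\le2^{-n}$. Let $\chi^{(n)}$, $\chi_j^{(n)}$ and $g_j^{(n)}$ be the same combinations of $\chi_{\lambda_i}$, $\chi_{j,\lambda_i}$ and $\lambda_i\chi_{j,\lambda_i}$.

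By (4.3), $\|g_j^{(n)}\|_{L^2(P)}\le C2^{-n}$. By Lemma 4.1 we can choose $j_n\ge n$ with $\|\chi^{(n)}_{j_n}-\chi^{(n)}\|_{L^2(P)}\le2^{-n}$. Fubini's theorem shows that almost surely the realizations of
$$\Xi^{(n)}-\Xi^e,\qquad g^{(n)}_{j_n},\qquad \chi^{(n)}_{j_n}-\chi^{(n)}$$
tend to zero in $L^1_{\rm loc}$.

The function $e\cdot x+(\chi^{(n)})^\omega$ has gradient $(\Xi^{(n)})^\omega$. Let $c_n$ be its mean over $B_1$. By Poincaré's inequality, $e\cdot x+(\chi^{(n)})^\omega-c_n$ converges in $W^{1,1}_{\rm loc}$ to a function $\phi$. Put
$$\phi_n:=e\cdot x+(\chi_{j_n}^{(n)})^\omega-c_n,\qquad g_n:=(g^{(n)}_{j_n})^\omega .$$
These functions satisfy the required equation and have the required limits.

By convexity and (4.3), $E\int_{B_r}|\nabla\phi_n|_{j_n}^2\le|B_r||e|^2E\kappa$. By Fatou's lemma, almost surely and for every $r\in\mathbb N$, the energies on $B_r$ are bounded along a subsequence. $\square$

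### 4.2 The homogenized equation

Write $A^\varepsilon(x):=A^\omega(x/\varepsilon)$. By scaling, the resolvents of $A_j^\omega(\cdot/\varepsilon)$ converge strongly to the resolvent $R^\varepsilon_\lambda$ of the semigroup
$$T^\varepsilon_tf:=\big(T^\omega_{t/\varepsilon^2}[f(\varepsilon\,\cdot)]\big)(\cdot/\varepsilon).$$
By Theorem 3.6, $R^\varepsilon_\lambda f$ solves (1.1). For $\phi$ as in Proposition 4.2 put
$$\phi^\varepsilon:=\varepsilon\phi(\cdot/\varepsilon)-c_\varepsilon,\qquad Q^\varepsilon:=(A^\varepsilon)^*\nabla\phi^\varepsilon,$$
where $c_\varepsilon$ is chosen so that $\phi^\varepsilon$ has mean zero on $B_1$.

The next lemma replaces Green's formula for $R^\varepsilon_\lambda f$ and $\phi^\varepsilon$.

**Lemma 4.3** *Let $\omega$ be as in Theorem 3.6 and Proposition 4.2. Let $f\in L^1\cap L^\infty$, $u=R^\varepsilon_\lambda f$ and $h=f-\lambda u$. Let $\beta\in C^2(\mathbb R)$ have compactly supported derivative, and put $S(t):=\int_0^t|\beta''|$. If $\eta,\psi\in C_0^\infty(\mathbb R^d)$ and $|\eta|\le\psi$, then*
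$$\Big|\int\Big(\beta(\phi^\varepsilon)A^\varepsilon\nabla u\cdot\nabla\eta-u\,\beta'(\phi^\varepsilon)\,Q^\varepsilon\cdot\nabla\eta-h\eta\,\beta(\phi^\varepsilon)\Big)\Big|\le\frac{\|f\|_\infty}{\lambda}\Big|\int S(\phi^\varepsilon)\,Q^\varepsilon\cdot\nabla\psi\Big|. \tag{4.5}$$

*Proof.* Take a ball containing the support of $\psi$. On it, let $j_n,\phi_n,g_n$ be the rescaled approximations of $\phi^\varepsilon$ given by Proposition 4.2. Put
$$F_n:=A_{j_n}^\omega(\cdot/\varepsilon),\qquad u_n:=R_\lambda^{\mathbb R^d}[F_n]f,\qquad h_n:=f-\lambda u_n,\qquad Q_n:=F_n^*\nabla\phi_n .$$
Then $|u_n|\le\|f\|_\infty/\lambda$. Since the whole sequence of truncated resolvents converges, $u_n\to u$ in $L^2$.

Test the equation for $u_n$ with $\eta\beta(\phi_n)$, and the equation for $\phi_n$ with $\eta u_n\beta'(\phi_n)$. Both identities contain the term $\int\eta\beta'(\phi_n)F_n\nabla u_n\cdot\nabla\phi_n$, which cancels on subtraction. Since $g_n\to0$ in $L^1$, we are left with
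$$\int\Big(\beta(\phi_n)F_n\nabla u_n\cdot\nabla\eta-u_n\beta'(\phi_n)Q_n\cdot\nabla\eta-h_n\eta\beta(\phi_n)\Big)=\int\eta u_n\beta''(\phi_n)\,Q_n\cdot\nabla\phi_n+o(1).$$
We have $Q_n\cdot\nabla\phi_n\ge0$. Testing the equation for $\phi_n$ with $\psi S(\phi_n)$ gives
$$\int\psi\,|\beta''(\phi_n)|\,Q_n\cdot\nabla\phi_n=-\int S(\phi_n)\,Q_n\cdot\nabla\psi+o(1).$$
Thus (4.5) holds for the approximations, up to $o(1)$.

By Lemma 2.3, $F_n\nabla u_n\rightharpoonup A^\varepsilon\nabla u$ and $Q_n\rightharpoonup Q^\varepsilon$ weakly in $L^1$ on the ball. All the other factors are uniformly bounded and converge in measure. We pass to the limit by (2.2). $\square$

Let $\bar R_\lambda$ and $\bar T_t$ be the resolvent and the semigroup of $\operatorname{div}(\bar A\nabla)$.

**Theorem 4.4** *Assume (A1) and (A2). Let $(N_j)$ be any admissible truncation sequence, and let $\bar A$ be given by (4.4). For almost every $\omega$, all $\lambda>0$ and all $f\in L^2(\mathbb R^d)$,*
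$$R^\varepsilon_\lambda f\to\bar R_\lambda f,\qquad T_t^\varepsilon f\to\bar T_tf\qquad\text{in }L^2(\mathbb R^d)\text{ as }\varepsilon\to0 .$$
*The second convergence is locally uniform in $t\ge0$. If $f\in L^1\cap L^\infty$, then also*
$$\nabla R^\varepsilon_\lambda f\rightharpoonup\nabla\bar R_\lambda f,\qquad A^\varepsilon\nabla R^\varepsilon_\lambda f\rightharpoonup\bar A\nabla\bar R_\lambda f\qquad\text{weakly in }L^1_{\rm loc}.$$

*Proof.* For $g\in L^1(P)$, the ergodic theorem [9, Section 7.1] states that almost surely $g^\omega(\cdot/\varepsilon)\rightharpoonup Eg$ weakly in $L^1_{\rm loc}$. Fix $\omega$ such that this holds for $\kappa$, $\Xi^e$ and $A^*\Xi^e$, for each basis vector $e$, and such that Theorem 3.6 and Proposition 4.2 apply. Then
$$\nabla\phi^\varepsilon\rightharpoonup e,\qquad Q^\varepsilon\rightharpoonup\bar A^*e\qquad\text{in }L^1_{\rm loc}.$$
By Rellich's theorem, $\phi^\varepsilon\to e\cdot x$ in $L^1_{\rm loc}$.

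Let $f\in L^1\cap L^\infty$ and $u^\varepsilon=R^\varepsilon_\lambda f$, and take any sequence $\varepsilon\to0$. The functions $u^\varepsilon$ are bounded in $L^2\cap L^\infty$, and their energies are bounded by Theorem 3.6(iii). By the Dunford–Pettis theorem, the functions $\kappa^\omega(\cdot/\varepsilon)$ are uniformly integrable on balls. By (2.1), so are $\nabla u^\varepsilon$ and $A^\varepsilon\nabla u^\varepsilon$. Along a subsequence, therefore,
$$u^\varepsilon\to u,\qquad\nabla u^\varepsilon\rightharpoonup\nabla u,\qquad A^\varepsilon\nabla u^\varepsilon\rightharpoonup J\qquad\text{in }L^1_{\rm loc}.$$
Here $u\in L^2$ and $-\operatorname{div}J=h:=f-\lambda u$.

Take $\eta,\psi$ as in Lemma 4.3. Choose $\beta$ with $\beta(t)=t$ on an interval $[-K,K]$ which contains the values of $e\cdot x$ on the support of $\psi$. On this support $S(e\cdot x)=0$. By (2.2), the right side of (4.5) tends to zero, and we obtain
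$$\int\Big((e\cdot x)\,J\cdot\nabla\eta-u\,\bar A^*e\cdot\nabla\eta-h\eta\,(e\cdot x)\Big)=0 .$$
Subtract the equation $-\operatorname{div}J=h$ tested with $(e\cdot x)\eta$. This yields
$$\int\eta\,J\cdot e=\int\eta\,e\cdot\bar A\nabla u .$$
Hence $J=\bar A\nabla u$. Thus $u\in L^2$ solves $\lambda u-\operatorname{div}(\bar A\nabla u)=f$, and the Fourier transform shows that $u=\bar R_\lambda f$. The limit does not depend on the subsequence, so the whole family converges.

If in addition $f\ge0$, then $\lambda\int u^\varepsilon=\int f=\lambda\int u$. By Scheffé's lemma $u^\varepsilon\to u$ in $L^1(\mathbb R^d)$, and hence in $L^2(\mathbb R^d)$. Linearity and density extend this to all $f\in L^2$. The Trotter–Kato theorem gives the convergence of the semigroups. $\square$

**Corollary 4.5** *Let $p$ be a probability density on $\mathbb R^d$. Let $X^\varepsilon$ be the Markov process with semigroup $(T^\varepsilon_t)$ and initial density $p$. For almost every $\omega$, its finite-dimensional distributions converge to those of Brownian motion with covariance $\bar A+\bar A^*$ and initial density $p$.*

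*Proof.* For $p\in L^2$, $t_1<\dots<t_n$ and $f_i\in C_0^\infty(\mathbb R^d)$, apply Theorem 4.4 to each factor in
$$\int p\,T^\varepsilon_{t_1}\big(f_1T^\varepsilon_{t_2-t_1}(f_2\cdots T^\varepsilon_{t_n-t_{n-1}}f_n)\big)\,dx .$$
A general $p$ is approximated in $L^1$. $\square$

## 5 Examples

The first example shows that Theorem 3.5 is false for deterministic levels. It is a random variant of Zhikov's checkerboard weights for the Lavrentiev phenomenon (see [23]).

**Example 5.1** Let $d=2$, and write $x=e^{-t}(\cos\alpha,\sin\alpha)$. For $\theta\in[0,1]$ put
$$c_\theta(t):=t^4\big(2+\sin(\theta\log t)\big),\qquad\text{so that}\quad 3\le tc_\theta'/c_\theta\le5 .$$
On $[-\frac12,\frac12)^2$ define $\rho_\theta:=1$ for $t\le2$. For $t>2$ put
$$\rho_\theta:=c_\theta(t)\ \text{ if }x_1x_2>0,\qquad\rho_\theta:=(2t^4)^{-1}\ \text{ if }x_1x_2\le0 .$$
Tile the plane by such squares, with independent uniform parameters $\theta$, and shift the tiling by an independent uniform vector. Call the resulting weight $\rho$. Then $A=\rho I$ satisfies (A1) and (A2), and $\kappa=\rho+\rho^{-1}$ has moments of all orders.

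*For every deterministic sequence $n_j\to\infty$, the resolvents of $A[n_j]^\omega$ almost surely fail to converge strongly.*

*Proof.* Fix one square and take its centre as the origin. Define $\ell>1$, $p$ and $q$ by
$$\ell+\ell^{-1}=n_j,\qquad c_\theta(p)=\ell=2q^4 .$$
The truncated weight $\rho_j$ is obtained by replacing $\rho$ by $1$ for $t>p$ in the first and third quadrants, and for $t>q$ in the other two. The numbers $q=q_j\to\infty$ are deterministic, and
$$c_\theta(q)/c_\theta(p)=1+\tfrac12\sin(\theta\log q).$$
The positive and negative parts of $\theta\mapsto\sin(\theta\log q_j)$ both converge weakly to $1/\pi$. So, for almost every $\theta$, this sequence has a positive upper limit and a negative lower limit. Consequently $q-p\to\infty$ along one subsequence and $p-q\to\infty$ along another.

Strong resolvent convergence would imply Mosco convergence of the forms $\int\rho_j|\nabla v|^2$ [13, Theorem 2.4.1]. Inside the square these forms equal $\iint\rho_j(v_t^2+v_\alpha^2)\,dt\,d\alpha$. Let $v=\zeta(t)b(\alpha)$, extended by zero outside the square. Here $\zeta$ and $b$ are smooth, $\zeta=0$ for $t\le2$, $\zeta=1$ for $t\ge3$, $b=1$ on the first quadrant and $b=0$ on the third. We show that the limit form would be both finite and infinite at $v$.

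Suppose that $q-p\to\infty$. Multiply $v$ by the function of $t$ which equals $1$ up to $p$ and decreases linearly to $0$ at $q$. The products converge to $v$ in $L^2$. Since $\rho_j\le1$ for $p<t<q$, their energies are at most
$$C\Big(1+\int_2^\infty t^{-4}dt+(q-p)^{-1}\Big).$$
So the limit form is finite at $v$.

Suppose that $p-q\to\infty$, and that $v_j\to v$ in $L^2$ with energies at most $K$. Let $m_j^+(t)$ and $m_j^-(t)$ be the angular means of $v_j$ over the first and third quadrants. Since $\rho_j\ge t^4$ there for $t\le p$,
$$|m_j^\pm(t)-m_j^\pm(s)|^2\le CKs^{-3},\qquad 3\le s\le t\le p .$$
Fix $s_0\ge3$ with $CKs_0^{-3}\le1/64$. For large $j$ there is $s\in[s_0,s_0+1]$ with $|m_j^+(s)-1|\le1/8$ and $|m_j^-(s)|\le1/8$. Hence $m_j^+-m_j^-\ge1/2$ on $[q,p]$. For these $t$ we have $\rho_j\ge1$ on the whole circle, so $K\ge c(p-q)$ with a constant $c>0$. This is impossible, and the limit form is infinite at $v$. $\square$

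**Example 5.2** Let $a=I$, and let $H$ be any stationary ergodic skew-symmetric field with $E|H|^2<\infty$. Then $\kappa=2+|H|^2$, and truncation replaces $H$ by $0$ where it is large. Theorems 3.5, 3.6 and 4.4 give a translation covariant conservative Markov semigroup for $\operatorname{div}((I+H)\nabla)$, and its almost sure homogenization. The drift $\operatorname{div}H$ may be only a distribution. If the deterministic truncations happen to converge almost surely, together with their adjoints, Theorem 4.4 applies to their limit.

**Example 5.3** Let $d=2$ and
$$A=\begin{pmatrix}\gamma&h\\-h&\gamma\end{pmatrix},$$
where $\gamma>0$ and $h$ depend only on $x_1$. Suppose that $(\gamma,h)$ and $(\gamma,-h)$ have the same law. For bounded, uniformly elliptic fields of this form, the lamination formula gives
$$\bar A_{11}=\big(E\gamma^{-1}\big)^{-1},\qquad\bar A_{22}=E\big[\gamma+h^2/\gamma\big].$$
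So the effective matrices of the truncated fields degenerate or blow up as soon as one of the three terms in (1.2) has infinite mean.

## Appendix A. Proofs of Lemmas 3.1 and 3.2

We use three results on Borel actions of $\mathbb R^d$ on a standard Borel space.

1. The space embeds equivariantly, as a Borel set, in a compact metric space with a continuous action (Varadarajan [20]).
2. There are $\delta>0$ and a Borel set $S$ meeting every orbit such that $s,\tau_xs\in S$ and $|x|\le2\delta$ imply $\tau_xs=s$ (Kechris [10]).
3. The restriction of the orbit relation to such a set $S$ is an increasing union of Borel equivalence relations $E_k$, $k\ge0$, with finite classes (Jackson, Kechris and Louveau [8, Theorem 1.16]).

We may take $E_0$ to be equality.

*Proof of Lemma 3.1.* Let $(q_i)_{i\ge0}$ be dense in $\mathbb R^d$, with $q_0=0$. Each set $\{\tau_{q_i+y}\omega:|y|\le\delta\}$ meets $S$ in at most one point. Let $\pi_0\omega$ be this point for the least $i$ for which it exists.

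By result 1, for each $i$ the set of pairs formed by $\omega$ and this point is Borel. Its projection to the first coordinate is injective. Hence $\pi_0$ is Borel, by the Lusin–Souslin theorem. Moreover, $\pi_0s=s$ for $s\in S$.

Suppose that $\tau_{x_0}\omega\in S$. Finitely many of the balls $q_i+B_\delta$ cover the closure of $x_0+B_r$. So the least index $i$ is bounded on $\{\tau_x\omega:|x|\le r\}$. The corresponding values of $\pi_0$ therefore lie in $S\cap\{\tau_z\omega:|z|\le r'\}$ for some $r'$. This set is finite by result 2, which proves (ii).

Fix a Borel linear order on $S$, and let $\pi_k\omega$ be the least element of the $E_k$-class of $\pi_0\omega$. Then (i) holds because the relations $E_k$ increase. The finitely many points in (ii) are $E_k$-equivalent for large $k$, which gives (iii). $\square$

*Proof of Lemma 3.2.* For each $n$ fix a countable cover of the space by balls of radius $1/n$. Put $J_0(\omega)=\mathbb N$. By relative compactness, some ball of the $n$-th cover contains $y_j(\omega)$ for infinitely many $j\in J_{n-1}(\omega)$. Take the first such ball, and let $J_n(\omega)$ be the set of these indices.

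Let $\sigma(\omega,n)$ be the least element of $J_n(\omega)$ which exceeds $\sigma(\omega,n-1)$, with $\sigma(\omega,0)=0$. All these choices are Borel, and $y_{\sigma(\omega,n)}(\omega)$ is a Cauchy sequence in a compact set. $\square$
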